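\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\me}{\mathrm{e}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\pa}{\partial}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]

\title{On passage through a dense set of resonances\\ in multi-frequency quasi-linear Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $n$ linear oscillators whose frequencies vary at a rate $\sim\eps$ and which are coupled by a Hamiltonian perturbation of size $\eps$. For one frequency and one resonance, Neishtadt and Su found the changes of the action and of the phase with an error $O(\eps^{3/2})$. For $n\ge2$ the resonances are in general dense in time. We obtain formulas of the same accuracy for every $n$, with all resonances taken into account, and continue them to all orders. The jumps contain only odd powers of $\sqrt\eps$. The frequency curve has to satisfy a Diophantine condition, which holds for almost every translate of any smooth curve. We prove that this condition is also necessary.
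\end{abstract}

\section{Introduction}

A system of $n$ weakly coupled oscillators with slowly varying frequencies has the Hamiltonian
\begin{equation}\label{Ham}
H=\omega(\tau)\cdot I+\eps H_1(I,\ph,\tau),\qquad \tau=\eps t,\quad 0<\eps\ll1,
\end{equation}
with actions $I\in\R^n$ and angles $\ph\in\mT^n=\R^n/2\pi\mZ^n$. Writing a prime for $\dif/\dif\tau$, we have
\begin{equation}\label{motion}
I'=-\pa_\ph H_1,\qquad \ph'=\eps^{-1}\omega(\tau)+\pa_IH_1 .
\end{equation}
A \emph{resonance} is a moment $s$ at which $k\cdot\omega(s)=0$ for some integer vector $k\ne0$.

Let first $n=1$, and let $\omega$ have a single simple zero. There the action makes a jump of order $\sqrt\eps$, which is given up to $O(\eps)$ by a Fresnel integral (Chirikov \cite{Ch}, Kevorkian, see \cite{KC}). Bosley \cite{Bo} observed numerically that the error drops to $O(\eps^{3/2})$ if one uses the improved adiabatic invariant and evaluates the integral at the state which the system has at the resonance. Neishtadt and Su \cite{NS} proved this, together with a formula of the same accuracy for the angle. Later work treats a frequency with a multiple zero \cite{CLMV} and a frequency that depends on the action \cite{GNO}, again with one fast phase.

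The one-frequency problem models (\ref{Ham}) when only the harmonics of one resonance are kept. At the accuracy in question the other harmonics cannot be dropped. If the direction of $\omega$ turns, then the resonances are dense, and in general each of them produces a jump of order $\sqrt\eps$. The results known to us for this situation are estimates of the error of averaging: see \cite{Ar,Ne} for two frequencies and \cite{Ba,SP} for more.

In this paper we extend the formulas of \cite{NS} to the full system (\ref{Ham}), for any $n$ and to any order in $\eps$. We also determine exactly the curves $\omega$ for which they hold. It is not enough that the resonances are crossed transversally. If distinct resonances can be closer than every negative power of their order, then Bosley's device gains no power of $\eps$. In the last section we check our conditions in examples.

The cancellations in \cite{Bo,NS} come from a reflection about the resonance, which is used there term by term. We use it as an exact symmetry that reverses the sign of $\sqrt\eps$. Infinitely many resonances are handled by cutting the Fourier series at an order depending on $\eps$, as in \cite{Ar}. The necessity of a Diophantine condition is proved by a category argument, in the spirit of the theorem of Greenfield and Wallach \cite{GW} on constant frequencies.

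\section{Main theorems}

Let $T=[\tau_-,\tau_+]$ and $\omega\in C^\infty(T,\R^n)$. A \emph{perturbation} is a real function
$$H_1=\sum_{k\in\mZ^n}h_k(I,\tau)\,\me^{ik\cdot\ph},\qquad \bar H_1=h_0,$$
which is smooth and bounded with all derivatives on $\R^n\times\mT^n\times T$. A function given only for $I$ in a domain is reduced to this case by a cut-off, in view of (\ref{aver}) below. Put
$$\omega_k=k\cdot\omega,\qquad \Phi(\tau)=\int_{\tau_-}^\tau\omega(\tau_1)\,\dif\tau_1,\qquad \Lambda_s=\{k\in\mZ^n:\omega_k(s)=0\}.$$
The \emph{order} $\nu(s)$ of a resonance $s\in T$ is the least length of a non-zero vector in $\Lambda_s$. The lattice $\Lambda_s$ may have any rank. We call $\omega$ \emph{Diophantine} if the following conditions hold with some $\gamma,\sigma>0$:
\begin{itemize}
\item[(D1)] $|\omega_k(\tau)|+|\omega_k'(\tau)|\ge\gamma|k|^{-\sigma}$ for all $k\ne0$ and $\tau\in T$;
\item[(D2)] $|\omega_k(\tau_\pm)|\ge\gamma|k|^{-\sigma}$ for all $k\ne0$;
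\item[(D3)] $|s-\tilde s|\ge\gamma\max\{\nu(s),\nu(\tilde s)\}^{-\sigma}$ for all resonances $s\ne\tilde s$.
\end{itemize}
For $n=1$ this only says that the zeros of $\omega$ are simple and differ from $\tau_\pm$.

Let $x(\tau)=(I(\tau),\ph(\tau))$ be a solution of (\ref{motion}), with $\ph$ lifted to $\R^n$. We write $x_\pm=(I_\pm,\ph_\pm)=x(\tau_\pm)$ and $x_s=(I_s,\ph_s)=x(s)$. Sums over $s$ or $\tilde s$ run over resonances. The letters $C,c,p$ stand for positive constants, which may change from one formula to another. The estimates in Theorems \ref{thm1} and \ref{thm2} are uniform in $x_-$ and $s$.

\begin{thm}\label{thm1}
If $\omega$ is Diophantine, then for every perturbation
\begin{align}
J_+={}&J_--\sqrt\eps\sum_s\pa_\ph W_s(x_s)+O(\eps^{3/2}),\label{action1}\\
\psi_+={}&\psi_-+\frac{\Phi(\tau_+)}\eps+\int_T\pa_I\bar H_1(\JJ(\tau),\tau)\,\dif\tau+\sqrt\eps\sum_s\pa_IW_s(x_s)
+\eps\ {\rm p.v.}\!\int_T\pa_I\RR_2(I_-,\tau)\,\dif\tau\nonumber\\
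&+\frac{\eps^{3/2}\ln\eps}2\sum_s\pa_I^2\rho_s(I_s)\,\pa_\ph W_s(x_s)+O(\eps^{3/2}).\label{angle1}
\end{align}
At each resonance $s$,
\begin{align}
I_s={}&\JJ(s)-\frac{\sqrt\eps}2\,\pa_\ph W_s(x_s)+O(\nu(s)^p\eps),\label{action2}\\
\ph_s={}&\ph_-+\frac{\Phi(s)}\eps+\int_{\tau_-}^s\pa_I\bar H_1(\JJ(\tau),\tau)\,\dif\tau+\sqrt\eps\sum_{\tilde s<s}\pa_IW_{\tilde s}(x_{\tilde s})+\frac{\sqrt\eps}2\,\pa_IW_s(x_s)\nonumber\\
&+\frac{\eps\ln\eps}2\,\pa_I\rho_s(I_s)+O(\nu(s)^p\eps).\label{angle2}
\end{align}
\end{thm}

The notation is as follows, with the principal branch of the square root:
\begin{gather*}
W_s(I,\ph)=\sum_{k\in\Lambda_s\setminus0}\sqrt{\frac{2\pi i}{\omega_k'(s)}}\;h_k(I,s)\,\me^{ik\cdot\ph},\qquad
\JJ(\tau)=J_--\sqrt\eps\sum_{s<\tau}\pa_\ph W_s(x_s),\\
S_1=i\sum_{k\ne0}\frac{h_k\me^{ik\cdot\ph}}{\omega_k},\qquad
J_\pm=I_\pm-\eps\,\pa_\ph S_1(x_\pm,\tau_\pm),\qquad \psi_\pm=\ph_\pm+\eps\,\pa_IS_1(x_\pm,\tau_\pm),\\
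\RR_2=-\frac12\sum_{k\ne0}\frac{k\cdot\pa_I|h_k|^2}{\omega_k},\qquad
\rho_s(I)=-\frac12\sum_{k\in\Lambda_s\setminus0}\frac{k\cdot\pa_I|h_k(I,s)|^2}{\omega_k'(s)} .
\end{gather*}
The principal value in (\ref{angle1}) is taken term by term. All series in Theorem \ref{thm1} converge absolutely.

These formulas are the beginning of a complete expansion. Put
$$F_0(I,\tau)=\int_{\tau_-}^\tau\pa_I\bar H_1(I,\tau_1)\,\dif\tau_1,\qquad Z_0(x,\tau)=\big(I,\ph-F_0(I,\tau)\big).$$

\begin{thm}\label{thm2}
Let $\omega$ be Diophantine. For every perturbation there are smooth $\R^{2n}$-valued functions $Z_j(x,\tau_\pm)$, $P_{s,j}(x)$, $Q_{s,j}(x)$, independent of $\eps$, such that, with $\Gamma_{s,j}=P_{s,j}(x_s)+Q_{s,j}(x_s)\ln\eps$,
\begin{align}
\sum_{j\ge0}\eps^jZ_j(x_+,\tau_+)&\sim\sum_{j\ge0}\eps^jZ_j(x_-,\tau_-)+\frac{(0,\Phi(\tau_+))}\eps+2\sum_{j\ {\rm odd}}\eps^{j/2}\sum_s\Gamma_{s,j},\label{all1}\\
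\sum_{j\ge0}(-\sqrt\eps)^j\,\Gamma_{s,j}&\sim\sum_{j\ge0}\eps^jZ_j(x_-,\tau_-)+\frac{(0,\Phi(s))}\eps+2\sum_{j\ {\rm odd}}\eps^{j/2}\sum_{\tilde s<s}\Gamma_{\tilde s,j}.\label{all2}
\end{align}
This means that for each $N\ge1$, if the powers $\eps^{j/2}$ with $j\ge N$ are omitted, the error is $O(\eps^{N/2}\ln\eps)$ in (\ref{all1}) and $O(\nu(s)^p\eps^{N/2}\ln\eps)$ in (\ref{all2}), where $p=p(N)$.

We have $P_{s,0}=Z_0(\cdot,s)$ and $Q_{s,0}=Q_{s,1}=0$, and the action components of all $Q_{s,j}$ vanish. For $j\ge1$ all $C^m$-norms of the coefficients are finite. Those of $P_{s,j}$ and $Q_{s,j}$ decay faster than any power of $\nu(s)$ if $j$ is odd, and grow at most like a power of $\nu(s)$ if $j$ is even.
\end{thm}

The action component of $\sum\eps^jZ_j$ is the formal adiabatic invariant. Thus its change contains neither integer powers of $\eps$ nor logarithms, at any order. The next theorem shows that none of the three conditions can be weakened.

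\begin{thm}\label{thm3}
Let $\omega$ be a smooth curve for which $\tau_\pm$ are not resonances.

{\rm(a)} The estimate $I_+-I_-=O(\sqrt\eps)$ holds for all perturbations and initial points if and only if {\rm(D1)} holds.

{\rm(b)} Assume {\rm(D1)}. The formula $I_+-I_-=-\sqrt\eps\sum_s\pa_\ph W_s(x_s)+O(\eps)$ holds for all perturbations and initial points if and only if {\rm(D2)} holds.

{\rm(c)} Assume {\rm(D1)} and {\rm(D2)}. Formula (\ref{action1}) holds for all perturbations and initial points if and only if {\rm(D3)} holds. If {\rm(D3)} fails, then for some perturbation and initial point the remainder in (\ref{action1}) is not $O(\eps^{1+\kappa})$ for any $\kappa>0$.
\end{thm}

In comparison with \cite{NS} we gain:
\begin{itemize}
\item any number of frequencies, with dense and multiple resonances;
\item all orders in $\eps$, and the absence of even terms from the jumps;
\item a necessary and sufficient condition on the frequencies.
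\end{itemize}
We ask for more smoothness than \cite{NS}, where the Hamiltonian is taken to be of class $C^4$, and we do not count the derivatives needed for a given order.

The values $x_s$ can be eliminated, so that the final state is predicted from the initial one.

\begin{cor}\label{cor1}
Let $\omega$ be Diophantine. There are functions $C_{jm}(x,\xi)$, almost periodic in $\xi\in\R$, such that for every $N\ge1$
$$x_+=\frac{(0,\Phi(\tau_+))}\eps+\sum_{0\le2m\le j<N}\eps^{j/2}(\ln\eps)^m\,C_{jm}(x_-,1/\eps)+O\big(|\eps\ln\eps|^{N/2}\big).$$
\end{cor}

\section{Adiabatic perturbation theory with many frequencies}

\subsection{Small denominators}

\begin{lem}\label{den}
Under {\rm(D1)} the zeros of $\omega_k$ are at least $c|k|^{-\sigma-1}$ apart. If {\rm(D2)} holds too, they are at least $c|k|^{-\sigma-1}$ away from $\tau_\pm$, and
$$|\omega_k(\tau)|\ge\tfrac12\gamma|k|^{-\sigma}\min\{1,{\rm dist}(\tau,\omega_k^{-1}(0))\}.$$
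\end{lem}

\begin{proof}
The first two assertions follow from the mean value theorem, since $|\omega_k'|,|\omega_k''|\le C|k|$. Let $|\omega_k(\tau)|<\eta=\frac12\gamma|k|^{-\sigma}$, and move from $\tau$ in the direction in which $|\omega_k|$ decreases. By (D1) it decreases at a rate at least $\eta$. By (D2) we meet a zero before an end of $T$. This zero is within $|\omega_k(\tau)|/\eta$ of $\tau$.
\end{proof}

In particular, under (D1) alone $\omega_k$ has $O(|k|^{\sigma+1})$ zeros. Hence for every $m$ there is $r$ with
\begin{equation}\label{Wsum}
\sum_s\|W_s\|_{C^m}\le C\|H_1\|_{C^r}.
\end{equation}

From here to the end of Subsection \ref{S4.1}, $\omega$ is Diophantine and $H_1$ is a trigonometric polynomial of degree at most $K\ge1$, that is, $h_k=0$ for $|k|>K$. We fix a number of steps $M\ge2$. Cut $T$ at the midpoints between consecutive resonances of order at most $MK$. Each piece $T_s$ contains one such resonance $s$ and is called its \emph{cell}. By (D3) and Lemma \ref{den} there are $O(K^p)$ cells, and the ends of $T_s$ are at least $cK^{-p}$ away from $s$.

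A function on $\R^n\times\mT^n\times T_s$, constructed from $H_1$, is called \emph{tame} if each of its $C^m$-norms is at most $CK^p$. Here $p$ depends only on $m,M,\omega$, and $C$ may also depend on an upper bound for $\|H_1\|_{C^r}$, where $r=r(m,M,\omega)$. The constants in all estimates up to the end of Subsection \ref{S4.1} are of this kind. For $0<|k|\le MK$, Lemma \ref{den} shows that
\begin{equation}\label{tame}
\frac1{\omega_k}\ \text{ is tame if } k\notin\Lambda_s,\qquad \frac{\tau-s}{\omega_k}\ \text{ is tame if } k\in\Lambda_s .
\end{equation}

A formal series $f=\sum_{j\ge0}\eps^jf_j$ is called \emph{admissible} if $f_0$ and $(\tau-s)^{2j-1}f_j$, $1\le j\le M$, are tame. We write $f^{[M]}=\sum_{j\le M}\eps^jf_j$. Admissibility is preserved by sums, products and differentiation in $x$. By Taylor's formula it is also preserved by substitutions $x\mapsto x+g$ with $g$ admissible and $g_0=0$, and by inversion of such substitutions. Each coefficient of the series below is smooth outside a finite set of values of $\tau$, and formal identities are understood outside these sets.

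\subsection{Original system}

We use the formal canonical transformation
$$I=J+\pa_\ph S,\qquad \psi=\ph+\pa_JS,\qquad S=\sum_{j\ge1}\eps^jS_j(J,\ph,\tau),\qquad\langle S_j\rangle=0,$$
where $\langle\cdot\rangle$ is the average over $\ph$. The new Hamiltonian in the slow time is to be $\eps^{-1}\omega\cdot J+\RR$, with $\RR=\sum_{j\ge0}\eps^j\RR_{j+1}(J,\tau)$. Let $g_j$ be the coefficient of $\eps^j$ in $H_1(J+\pa_\ph S,\ph,\tau)$; it involves only $S_1,\dots,S_j$. With $S_0=0$, the equations are
$$\RR_{j+1}=\langle g_j\rangle,\qquad \omega\cdot\pa_\ph S_{j+1}=\langle g_j\rangle-g_j-\pa_\tau S_j .$$
They give $\RR_1=\bar H_1$ and the functions $S_1$, $\RR_2$ of Section 2. By induction $S_j$ has degree at most $jK$. In one step the order of the pole at $s$ rises at most by one through $\pa_\tau$ and by one through division by $\omega_k$. So $S$ and $\RR$ are admissible, by (\ref{tame}).

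Let $F_j(J,\tau)$ be the finite part of $\int_{\tau_-}^\tau\pa_J\RR_{j+1}\,\dif\tau_1$. That is, at each pole $s$ we integrate $(\tau-s)^{-1}$ to $\ln|\tau-s|$, and $(\tau-s)^{-m}$, $m\ge2$, to $(\tau-s)^{1-m}/(1-m)$. For $j\ge1$, Taylor's formula for the tame function $(\tau-s)^{2j-1}\pa_J\RR_{j+1}$ shows that the principal part at $s$ has tame coefficients and that the regular part is tame. The increment of $F_j$ over a whole cell is therefore tame, and there are $O(K^p)$ cells. Hence on $T_s$ the series $F=\sum\eps^jF_j$ is an admissible series plus $\ln|\tau-s|\,{\rm Res}_{\tau=s}\,\pa_J\RR$.

Express $J$ and $\psi$ through $x$, and define
$$Z=\sum_{j\ge0}\eps^jZ_j(x,\tau)=\big(J,\ \psi-F(J,\tau,\eps)\big).$$
The coefficients $Z_j$ do not depend on $M$ or $K$. Along (\ref{motion}) we have, formally, $J'=0$ and $Z'=\eps^{-1}(0,\omega)$. On $T_s$,
$$Z=x+A+B\ln|\tau-s|,\qquad B=\big(0,-{\rm Res}_{\tau=s}\,\pa_J\RR\big)=\big(0,-\eps\,\pa_J\rho_s(J)+\dots\big),$$
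where $A$ and $B$ are admissible and $A_0=(0,-F_0)$. Since $B$ is a function of $J$ and $\eps$ only, $B'=0$.

\subsection{Approximate system near a resonance}

Call a function \emph{resonant} if all its harmonics lie in $\Lambda_s$. Let $X=(-\pa_\ph H_1,\pa_IH_1)$. A formal substitution $x=U(y,\tau,\eps)=y+\sum_{j\ge1}\eps^jU_j$ takes (\ref{motion}) to $y'=\eps^{-1}(0,\omega)+Y$, where $Y=\sum_{j\ge0}\eps^jY_j$, provided that
$$\eps^{-1}\omega\cdot\pa_\ph(U-y)+\pa_\tau U+(\pa_yU)\,Y=X(U,\tau).$$
The terms of order $\eps^j$ express $\omega\cdot\pa_\ph U_{j+1}+Y_j$ through earlier coefficients. We assign the harmonics in $\Lambda_s$ to $Y_j$ and the others to $U_{j+1}$. Then $Y$ is resonant, $Y_0$ is the resonant part of $X$, and $U_j$ has degree at most $jK$. By (\ref{tame}), $U_j$ and $Y_j$ are tame for $j\le M$. We get
$$Z\circ U=y+\widetilde A+\widetilde B\ln|\tau-s|,$$
where $\widetilde A=U-y+A\circ U$ and $\widetilde B=B\circ U$ are admissible.

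\begin{lem}\label{res}
The series $\widetilde A$ and $\widetilde B$ are resonant.
\end{lem}

\begin{proof}
With $\LL=\eps^{-1}\omega\cdot\pa_\ph+\pa_\tau+Y\cdot\pa_y$, the identities for $B'$ and $Z'$ read
\begin{equation}\label{AB}
\LL\widetilde B=0,\qquad \LL\widetilde A+Y+\widetilde B/(\tau-s)=0 .
\end{equation}
Since $\Lambda_s$ is a group, $\LL$ commutes with the projection to the harmonics outside $\Lambda_s$. So $\LL$ annihilates the projection of $\widetilde B$. The first non-zero coefficient of this projection would be annihilated by $\omega\cdot\pa_\ph$. This is impossible, because each $\omega_k$, $k\neq0$, has finitely many zeros. The same argument then applies to $\widetilde A$.
\end{proof}

Let $V$ be the formal inverse of $U(\cdot,s,\eps)$, truncated after $\eps^M$. The \emph{approximate system} on $T_s$ is
\begin{equation}\label{appr}
y'=\eps^{-1}(0,\omega)+Y^{[M]}(y,\tau,\eps),\qquad y(s)=V(x_s,\eps).
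\end{equation}

\begin{lem}\label{compare}
At both ends of $T_s$,
$$Z^{[M]}(x(\tau),\tau,\eps)=y+\widetilde A^{[M]}(y,\tau,\eps)+\widetilde B^{[M]}(y,\tau,\eps)\ln|\tau-s|+O(K^p\eps^M),\qquad y=y(\tau).$$
\end{lem}

\begin{proof}
The function $U^{[M]}(y(\tau),\tau,\eps)$ satisfies (\ref{motion}) and the initial condition at $s$ up to $O(K^p\eps^M)$. The large term in (\ref{motion}) does not depend on $x$, so the Lipschitz constant of (\ref{motion}) is independent of $\eps$ and $K$. By Gronwall's inequality this function is within $O(K^p\eps^M)$ of $x(\tau)$. It remains to apply Taylor's formula in $\eps$ to $Z^{[M]}\circ U^{[M]}$, using $|\tau-s|\ge cK^{-p}$.
\end{proof}

Now put $\eps=\mu^2$, $\tau=s+\mu\theta$ and $y=z+\eps^{-1}(0,\Phi(\tau)-\Phi(s))$. We have
$$\frac{\Phi(\tau)-\Phi(s)}\eps=\frac{\omega(s)\theta}\mu+q,\qquad q(\theta,\mu)=\theta^2\int_0^1(1-u)\,\omega'(s+u\mu\theta)\,\dif u .$$
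A resonant function $f(y,\tau,\eps)$ is unchanged by shifts of the angles along $\omega(s)$. Its value is therefore
$$f^\sharp=f\big(z+(0,q),\,s+\mu\theta,\,\mu^2\big).$$
Writing $x$ for the parameter $x_s$, we bring (\ref{appr}) to the form
\begin{equation}\label{inner}
\dif z/\dif\theta=\mu\,(Y^{[M]})^\sharp,\qquad z|_{\theta=0}=V(x,\mu^2).
\end{equation}
This system makes sense for $\mu\le0$ as well. We consider it for $s+\mu\theta\in T_s$ and $|\mu|\le\mu_0=cK^{-p}$. Here $\mu_0$ is chosen so that $[s-\mu_0,s+\mu_0]\subset T_s$ and $|\pa_yY^{[M]}|\le|\pa_yY_0|+1\le C$.

For $\theta\ne0$ and a real parameter $\lambda$, define
$$G(\theta,\mu)=z+(\widetilde A^{[M]})^\sharp+(\widetilde B^{[M]})^\sharp\,\big(\ln|\theta|+\lambda/2\big).$$
If $\mu=\sqrt\eps$ and $\lambda=\ln\eps$, the last bracket is $\ln|\tau-s|$. For an admissible resonant series $f$,
\begin{equation}\label{scale}
(f^{[M]})^\sharp=f_0^\sharp+\mu\sum_{j=1}^M\theta^{1-2j}\big((\tau-s)^{2j-1}f_j\big)^\sharp .
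\end{equation}
Hence $G$ is smooth in $\mu$, including at $\mu=0$.

\section{Proofs of the theorems}

We first describe the passage through one cell. Theorem \ref{thm2} follows by summation, and Theorem \ref{thm1} by inserting the first coefficients. Theorem \ref{thm3} is proved last.

\subsection{Principal lemmas}\label{S4.1}

\begin{lem}\label{growth}
Let $f$ be a polynomial in $\eps$ with tame resonant coefficients. Then the derivatives $\pa_\mu^j\pa_x^\alpha$ of $z-x$ and of $f^\sharp$ are $O(K^p(1+|\theta|)^{3j})$. For $|\lambda|\le1$ and $|\theta|\ge1$,
\begin{equation}\label{Gest}
|\pa_\mu^j\pa_x^\alpha(G(\pm1,\mu)-x)|\le CK^p,\qquad |\pa_\mu^j\pa_x^\alpha\pa_\theta G|\le CK^p|\theta|^{3j+1-2M}.
\end{equation}
\end{lem}

\begin{proof}
Since $|\mu\theta|\le\tau_+-\tau_-$, we have $z-x=O(K^p)$. For $j\ge1$ we have $\pa_\mu^jq=O(|\theta|^{j+2})$ and $j+2\le3j$. We use induction on $j+|\alpha|\ge1$. By the chain rule, $w=\pa_\mu^j\pa_x^\alpha z$ satisfies
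$$\frac{\dif w}{\dif\theta}=\mu\,(\pa_yY^{[M]})^\sharp w+O\Big(K^p|\mu|(1+|\theta|)^{3j}+jK^p(1+|\theta|)^{3j-3}\Big),\qquad w(0)=O(K^p).$$
The factor $\me^{C|\mu\theta|}$ in Gronwall's inequality is bounded independently of $K$. This gives the bound for $w$, and the chain rule gives that for $f^\sharp$. The first inequality in (\ref{Gest}) now follows from (\ref{scale}).

If all series in (\ref{AB}) are truncated after $\eps^M$, the terms of order less than $M$ still cancel. The remaining terms have poles of order at most $2M$ at $s$. As $\eps^M(\tau-s)^{-2M}=\theta^{-2M}$, we obtain
$$\pa_\theta G=\mu\,\theta^{-2M}\big(f^\sharp+g^\sharp\,(\ln|\theta|+\lambda/2)\big),$$
where $f$ and $g$ are polynomials in $\eps$ with tame resonant coefficients. This gives the second inequality.
\end{proof}

Let $G_j(\theta)$ be the coefficient of $\mu^j$ in the Taylor expansion of $G$ at $\mu=0$. It is affine in $\lambda$. If $2M\ge3j+3$, then by (\ref{Gest}) it has limits as $\theta\to\pm\infty$. We define $P_{s,j}$ and $Q_{s,j}$ by
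$$G_j(+\infty)=P_{s,j}(x)+\lambda Q_{s,j}(x).$$
The construction at $\mu=0$ does not involve the size of the cell. So these functions do not depend on $K$, and by increasing $K$ we define them for every resonance. The action component of $Q_{s,j}$ vanishes, since that of $B$ does.

\begin{lem}[Cancellation lemma]\label{cancel}
Let $2M\ge3j+3$.

{\rm(a)} $G_j(-\infty)=(-1)^jG_j(+\infty)$.

{\rm(b)} The functions $P_{s,j}$, $Q_{s,j}$ do not depend on $M$. They are polynomials in $H_1$ whose degree is bounded in terms of $j$. They are tame if $j\ge1$ and $\nu(s)\le MK$.

{\rm(c)} They vanish if $j$ is odd and $\nu(s)>MK$.
\end{lem}

\begin{proof}
(a) The map $(\theta,\mu)\mapsto(-\theta,-\mu)$ preserves $\tau$, $\eps$, $q$ and the problem (\ref{inner}). By uniqueness it preserves $z$, and so $G$. Thus $G_j(-\theta)=(-1)^jG_j(\theta)$.

(b) For fixed $\theta$, increasing $M$ by one changes $z$ by $O(\mu^{2M+2})$, which does not affect $G_j$. It also adds to $G$ terms $\mu\theta^{-2M-1}f^\sharp$, possibly with the factor $\ln|\theta|+\lambda/2$. By Lemma \ref{growth} their coefficients of $\mu^j$ tend to $0$ as $|\theta|\to\infty$.

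The coefficients of all series in Section 3 are polynomials in $H_1$, of degrees independent of $K$ and $s$. Because of the factor $\mu$ in (\ref{inner}), the Taylor coefficients of $z$ are obtained from them by successive integrations. So $G_j(\theta)$ is a polynomial in $H_1$ of bounded degree, and so is its limit. Tameness follows from (\ref{Gest}).

(c) In this case no denominator in $S_1,\dots,S_M$ vanishes at $s$. Hence $\widetilde A^{[M]}$ is smooth at $s$ and $\widetilde B^{[M]}=0$. Then $G$ is smooth at $\theta=0$ too, and $\pa_\theta G=O(\mu^{2M+1})$ for bounded $\theta$. So $G_j$ is constant, and (a) applies.
\end{proof}

\begin{lem}\label{first}
We have $P_{s,0}=Z_0(\cdot,s)$, $Q_{s,0}=Q_{s,1}=0$ and
\begin{gather*}
2P_{s,1}=\big(-\pa_\ph W_s,\ \pa_IW_s+\pa_IF_0(I,s)\,\pa_\ph W_s\big),\\
2Q_{s,2}=(0,-\pa_I\rho_s),\qquad 4Q_{s,3}=(0,\ \pa_I^2\rho_s\,\pa_\ph W_s).
\end{gather*}
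\end{lem}

\begin{proof}
We have $z=x+\mu z_1+O(\mu^2)$. By the Fresnel integral, as $\theta\to+\infty$,
$$z_1=\int_0^\theta Y_0\big(I,\ph+\tfrac12\omega'(s)u^2,s\big)\,\dif u=\theta\,\big(0,\pa_I\bar H_1(I,s)\big)+\tfrac12(-\pa_\ph W_s,\pa_IW_s)+o(1).$$
The sum in (\ref{scale}) contributes nothing to the coefficient of $\mu^0$, and $O(1/\theta)$ to that of $\mu^1$. To find these two coefficients at $\theta=+\infty$ we may therefore replace $\widetilde A$ by $(0,-F_0)$ and $\widetilde B/\eps$ by $(0,-\pa_I\rho_s)$. Substitution of $z$ gives the formulas. The term linear in $\theta$ cancels, since $\pa_\tau F_0=\pa_I\bar H_1$.
\end{proof}

\begin{lem}\label{cell}
Let $2M\ge3N+3$ and $\mu=\sqrt\eps\le\mu_0$. At the right end (upper sign) and at the left end (lower sign) of $T_s$,
$$Z^{[M]}(x(\tau),\tau,\eps)-\frac{(0,\Phi(\tau)-\Phi(s))}\eps=\sum_{j<N}(\pm\mu)^j\,\Gamma_{s,j}+O(K^p\mu^N\ln\eps).$$
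\end{lem}

\begin{proof}
By Lemma \ref{compare} the left side is $G(\theta,\mu)+O(K^p\eps^M)$, with $\lambda=\ln\eps$ and $|\theta|\ge\mu_0/\mu\ge1$. Let first $|\lambda|\le1$. Integration of (\ref{Gest}) from $\pm1$ to $\theta$ bounds $\pa_\mu^NG$ by $CK^p$ on $\{\theta\}\times[0,\mu]$. Hence
$$G(\theta,\mu)=\sum_{j<N}\mu^jG_j(\theta)+O(K^p\mu^N).$$
Again by (\ref{Gest}), for $j<N$,
$$\mu^j|G_j(\theta)-G_j(\pm\infty)|\le CK^p\mu^j|\theta|^{3j+2-2M}\le CK^p\mu^{2M-2j-2}\le CK^p\mu^N .$$
Since $G$ is affine in $\lambda$, the same holds for $\lambda=\ln\eps$ with an extra factor $|\ln\eps|$. Now use Lemma \ref{cancel}(a).
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

\subsubsection{Coefficients for a smooth perturbation}\label{coef}

Let $H_1$ be any perturbation, and let $H^K$ be the sum of its harmonics with $|k|\le K$. Then $H_1-H^K=O(K^{-\infty})$ in every $C^r$-norm; this notation means $O(K^{-m})$ for all $m$.

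Fix $j\ge1$ and $M$ with $2M\ge3j+3$. Let $\Theta[H]$ be one of the functions $Z_j(\cdot,\tau_\pm)$, $P_{s,j}$, $Q_{s,j}$, computed for a trigonometric polynomial $H$. For $P_{s,j}$ and $Q_{s,j}$ with even $j$ we consider only $K\ge\nu(s)$. Given $m$, take $r$ from the definition of tameness, and write $H^{K+1}-H^K=t_Kg$, where $g$ has degree at most $K+1$, $\|g\|_{C^r}\le1$ and $t_K=O(K^{-\infty})$.

The polynomial $t\mapsto\Theta[H^K+tg]$ has bounded degree. For $|t|\le1$ it is $O(K^p)$ in $C^m$, uniformly in $s$, by Section 3 and Lemma \ref{cancel}(b),(c). So its coefficients are $O(K^p)$, and $\Theta[H^{K+1}]-\Theta[H^K]=O(K^{-\infty})$. We define $\Theta[H_1]$ as the limit. Then, uniformly in $s$,
\begin{equation}\label{limit}
\|\Theta[H_1]-\Theta[H^K]\|_{C^m}=O(K^{-\infty}).
\end{equation}
For odd $j$ take the largest integer $K<\nu(s)/M$, so that $\Theta[H^K]=0$. For even $j$ take $K=\lceil\nu(s)\rceil$. This gives the bounds on $P_{s,j}$ and $Q_{s,j}$ stated in the theorem. By (D3) there are $O(K^\sigma)$ resonances of order at most $K$. So the sums over resonances in (\ref{all1}) and (\ref{all2}) converge absolutely.

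\subsubsection{Summation over the cells}

Fix $N$, take $2M\ge3N+6$, and consider the solution with the initial point $x_-$ for the perturbation $H^K$. Apply Lemma \ref{cell} with $N+1$ in place of $N$. In the difference between the two ends of a cell the even terms cancel. Summing over the cells, we get
\begin{equation}\label{principal}
Z^{[M]}(x(\tau),\tau,\eps)\Big|_{\tau_-}^{\tau_+}=\frac{(0,\Phi(\tau_+))}\eps+2\sum_{\substack{j\le N\\ j\ {\rm odd}}}\mu^j\sum_{\nu(s)\le MK}\Gamma_{s,j}+O(K^p\mu^{N+1}\ln\eps).
\end{equation}
If there is no resonance of order at most $MK$, this holds as well, since then $(Z^{[M]})'=\eps^{-1}(0,\omega)+O(K^p\eps^M)$ on all of $T$.

Take $K=\lfloor\eps^{-\delta}\rfloor$, with $\delta>0$ so small that $\mu\le\mu_0$ and $K^p\mu\le1$ for small $\eps$. By Gronwall's inequality the solutions for $H^K$ and for $H_1$ differ by $O(K^{-\infty})$. Using this and (\ref{limit}), we may replace the solution and all coefficients in (\ref{principal}) by those for $H_1$, and extend the sum to all resonances. The error is smaller than any power of $\eps$. This proves (\ref{all1}).

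For $\nu(s)\le K$ we get (\ref{all2}) in the same way: we sum over the cells before $T_s$ and apply Lemma \ref{cell} at the left end of $T_s$. For $\nu(s)>K$ note that $x_s-x_--\eps^{-1}(0,\Phi(s))$ is bounded. So the error in (\ref{all2}) is $O(\nu(s)^p\ln\eps)$. This suffices, because $\eps^{-N/2}\le C\nu(s)^{N/(2\delta)}$. \qed

\subsection{Proof of Theorem \ref{thm1} and Corollary \ref{cor1}}

\subsubsection{Formulas for the actions}

By the construction of $Z$,
$$(Z_0+\eps Z_1)(x_\pm,\tau_\pm)=\big(J_\pm,\ \psi_\pm-F_0(J_\pm,\tau_\pm)-\eps F_1(J_\pm,\tau_\pm)\big)+O(\eps^2).$$
Here $F_0$ and $F_1$ vanish at $\tau_-$, and $F_1(I,\tau_+)={\rm p.v.}\int_T\pa_I\RR_2\,\dif\tau$. The contribution of the harmonics $\pm k$ to this integral is $O(|k|^{-\infty})$ in every $C^m$, since it is tame and quadratic in these harmonics. The series for $S_1(\cdot,\tau_\pm)$, $W_s$ and $\rho_s$ converge rapidly too, by (D1) and (D2). So this formula and Lemma \ref{first} pass to the limit $K\to\infty$.

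The action components of (\ref{all1}) with $N=4$ and of (\ref{all2}) with $N=3$ now give (\ref{action1}) and (\ref{action2}).

\subsubsection{Formulas for the angles}

The jumps of $\JJ$ are absolutely summable. Approximating it by step functions, we get
$$F_0(\JJ(\tau),\tau)=\int_{\tau_-}^\tau\pa_I\bar H_1(\JJ,\tau_1)\,\dif\tau_1+\sum_{s<\tau}\big[F_0(\JJ(s+0),s)-F_0(\JJ(s),s)\big].$$
By (\ref{action2}), $I_s$ is the midpoint between $\JJ(s)$ and $\JJ(s+0)$ up to $O(\nu(s)^p\eps)$. Since $W_s=O(\nu(s)^{-\infty})$ with all derivatives, the midpoint rule gives
\begin{equation}\label{mid}
F_0(\JJ(\tau),\tau)=\int_{\tau_-}^\tau\pa_I\bar H_1(\JJ,\tau_1)\,\dif\tau_1-\sqrt\eps\sum_{s<\tau}\pa_IF_0(I_s,s)\,\pa_\ph W_s(x_s)+O(\eps^{3/2}).
\end{equation}
Take the angle component of (\ref{all1}) with $N=4$. With an error $O(\eps^{3/2})$ we may replace $J_+$ by $\JJ(\tau_+)$ in $F_0$, and by $I_-$ in $\eps F_1$. The sum in (\ref{mid}) cancels the terms with $\pa_IF_0$ in $2P_{s,1}$, and we obtain (\ref{angle1}).

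By Lemma \ref{first} and (\ref{action2}), the angle component of the left side of (\ref{all2}) with $N=3$ is
$$\ph_s-F_0(\JJ(s),s)-\tfrac12\sqrt\eps\,\pa_IW_s(x_s)-\tfrac12\eps\ln\eps\;\pa_I\rho_s(I_s)+O(\nu(s)^p\eps).$$
Together with (\ref{mid}) at $\tau=s$ this gives (\ref{angle2}). \qed

\subsubsection{Proof of Corollary \ref{cor1}}

Put $\hat x_s=x_s-\eps^{-1}(0,\Phi(s))$. The map $P_{s,0}$ commutes with shifts of $\ph$ and has the inverse $(I,\ph+F_0(I,s))$. So (\ref{all2}) has the form $\hat x_s=P_{s,0}^{-1}(x_-+\dots)$, where each omitted term has a factor $\eps^{j/2}$ with $j\ge1$, or $\eps^{j/2}\ln\eps$ with $j\ge2$.

We claim that $\hat x_s$ is a combination of the monomials $\eps^{j/2}(\ln\eps)^m$, $2m\le j<N$, up to $O(\nu(s)^p|\eps\ln\eps|^{N/2})$, with coefficients that are $O(\nu(s)^p)$ and almost periodic in $\xi=1/\eps$. This is clear for $N=1$. To pass from $N$ to $N+1$, substitute the known expansions into the omitted terms and use Taylor's formula. The derivatives of $P_{s,j}$ and $Q_{s,j}$, $j\ge1$, are then evaluated at $P_{s,0}^{-1}(x_-)+\xi\,(0,\Phi(s))$, so they are quasi-periodic in $\xi$. The sums over $\tilde s$ contain only odd $j$. They therefore converge uniformly, which preserves almost periodicity. The same iteration applied to (\ref{all1}) gives the expansion of $x_+$. \qed

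\subsection{Proof of Theorem \ref{thm3}}

We write $\mu=\sqrt\eps$ and $e_k(\tau)=\me^{ik\cdot\Phi(\tau)/\eps}$. We need the stationary phase formula \cite[Section 7.7]{Ho} with polynomial constants. Let $f$ be real and smooth on an open interval of length at most $L$, where $L\ge1$, and let $a$ be smooth with compact support in this interval. Suppose that $f'(t_0)=0$, $|f''|\ge1/L$ and $\|f''\|_{C^r}\le L$. Then
\begin{equation}\label{stat}
\Big|\int a\,\me^{if/\eps}\,\dif t-\sqrt{2\pi i\eps/f''(t_0)}\;a(t_0)\,\me^{if(t_0)/\eps}\Big|\le CL^p\|a\|_{C^r}\,\eps^{3/2},
\end{equation}
with absolute constants $C,p,r$. Indeed, the substitution $f-f(t_0)=\pm u^2/2$ reduces this to the case of a quadratic phase, and the required derivatives of $t(u)$ are bounded by powers of $L$.

\subsubsection{Sufficiency in (a) and (b)}

Put
$$b_k=\frac{-i\eps\,\omega_k}{\omega_k^2+\eps},\qquad m_k=\frac\eps{\omega_k^2+\eps}-b_k' .$$
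For any $g\in C^1$ and on any subinterval of $T$,
\begin{equation}\label{parts}
\int g\,e_k\,\dif\tau=\big[b_k\,g\,e_k\big]+\int m_k\,g\,e_k\,\dif\tau-\int b_k\,g'e_k\,\dif\tau .
\end{equation}
We have $|b_k|\le\mu$ and $|b_k'|+|m_k|\le C|k|\eps/(\omega_k^2+\eps)$. Under (D1), $T$ splits into $O(|k|^{\sigma+1})$ intervals on each of which either $|\omega_k|$ or $|\omega_k'|$ is at least $\frac14\gamma|k|^{-\sigma}$. Hence
\begin{equation}\label{osc}
\int_T(|b_k'|+|m_k|)\,\dif\tau\le C|k|^p\mu,\qquad \Big|\int g\,e_k\,\dif\tau\Big|\le C|k|^p\mu\,\|g\|_{C^1}.
\end{equation}

Let $\bar x(\tau)=(I_-,\ \ph_-+\Phi(\tau)/\eps+F_0(I_-,\tau))$ be the averaged motion, and let $f(x,\tau)$ have zero average. By (\ref{osc}) and Fourier expansion, the integral of $f$ along $x$ or $\bar x$ over any subinterval is $O(\mu\|f\|_{C^r})$. Applying this to the two equations (\ref{motion}) in turn, we get
\begin{equation}\label{aver}
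x(\tau)-\bar x(\tau)=O(\sqrt\eps),\qquad\tau\in T .
\end{equation}
This estimate, which is of a standard kind (cf.\ \cite{Ar,Ba,SP}), proves sufficiency in (a).

For (b), let $f_k=h_k\me^{ik\cdot\ph}$, $k\ne0$, and define $g$ by $g\,e_k=f_k(x(\tau),\tau)-f_k(\bar x(\tau),\tau)$. Then $g=O(\mu|k|^{-\infty})$, so the first two terms on the right of (\ref{parts}) are $O(\eps|k|^{-\infty})$. Further,
$$g'e_k=(\pa_\tau f_k+X\cdot\pa_xf_k)(x,\tau)-(\pa_\tau f_k+\pa_I\bar H_1\cdot\pa_\ph f_k)(\bar x,\tau).$$
The averages of the two brackets are $ik\cdot\pa_I|h_k|^2$ and $0$. The parts with zero average have primitives $O(\mu|k|^{-\infty})$. After an integration by parts against $b_k$ they contribute $O(\eps|k|^{-\infty})$, by (\ref{osc}). Thus
$$\int_Tg\,e_k\,\dif\tau=-i\int_Tb_k\;k\cdot\pa_I|h_k|^2(I(\tau),\tau)\,\dif\tau+O(\eps|k|^{-\infty}).$$
The integral on the right is even in $k$. It cancels when we multiply by $-ik$ and sum over $k$. So
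$$I_+-I_-=-\sum_{k\ne0}ik\int_Tf_k(\bar x(\tau),\tau)\,\dif\tau+O(\eps).$$
Now assume (D2). Cut off smoothly neighbourhoods of radius $c|k|^{-\sigma-1}$ of the zeros of $\omega_k$, and apply (\ref{stat}) in them. Elsewhere integrate by parts once, using Lemma \ref{den}. The result is $-\mu\sum_s\pa_\ph W_s(\bar x(s))+O(\eps)$. By (\ref{Wsum}) and (\ref{aver}) we may replace $\bar x(s)$ by $x_s$.

\subsubsection{Necessity of (D1) and (D2)}

Take $x_-=0$ and $H_1=h(\ph)$. Then $I_+-I_-=-\int_T\pa_\ph h(\Phi/\eps)\,\dif\tau$ is linear in $h$. If this is $O(\sqrt\eps)$ for every $h\in C^\infty(\mT^n)$, the uniform boundedness principle gives
$$\Big|\int_T\me^{i\xi k\cdot\Phi}\,\dif\tau\Big|\le C|k|^r|\xi|^{-1/2}\qquad\text{for all }k\ne0,\ \xi\ne0 .$$
Writing a Gaussian as a Fourier integral, we deduce that for all $\tau_0\in T$ and $\delta>0$
$$\int_T\exp\Big(-\big(k\cdot(\Phi(\tau)-\Phi(\tau_0))\big)^2/\delta^2\Big)\,\dif\tau\le C|k|^r\sqrt\delta .$$
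Suppose that $|\omega_k(\tau_0)|+|\omega_k'(\tau_0)|\le\eta^2$, where $0<\eta\le(\tau_+-\tau_-)/2$. Then $|k\cdot(\Phi(\tau)-\Phi(\tau_0))|\le C|k|\eta^3$ on an interval of length $\eta$. With $\delta=C|k|\eta^3$ we get $\eta\le C|k|^{r+1/2}\eta^{3/2}$, so $\eta\ge c|k|^{-2r-1}$. This proves (D1).

Next assume (D1), and take $x_-=0$, $H_1=(\tau-\tau_-)h(\ph)$. The remainder in (b), divided by $\eps$, is linear in $h$, and is continuous in $h$ by (\ref{Wsum}). If it is bounded for each $h$, it is at most $C\|h\|_{C^r}$ for $0<\eps\le1$. This bound extends to complex $h$. For $h=\me^{ik\cdot\ph}$ the method of stationary phase shows that the modulus of this quantity tends to $|k|(\tau_+-\tau_-)/|\omega_k(\tau_+)|$ as $\eps\to0$. This gives (D2) at $\tau_+$. For $\tau_-$ use the factor $\tau-\tau_+$.

\subsubsection{Necessity of (D3)}

Sufficiency in (c) is contained in Theorem \ref{thm1}. Assume that (D1) and (D2) hold and that (D3) fails.

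\smallskip
$1^\circ$. \emph{A family of perturbations.} For each $j$ there are $K_j\ge2$ and resonances $s_j\ne\tilde s_j$ of order at most $K_j$ with
$$d_j=|s_j-\tilde s_j|\le K_j^{-j}.$$
Necessarily $K_j\to\infty$, and we keep only sufficiently large $j$. Choose $k_j\in\Lambda_{s_j}$ and $l_j\in\Lambda_{\tilde s_j}$ of length at most $K_j$, with $\omega_{k_j}'(s_j)>0$ and $\omega_{l_j}'(\tilde s_j)>0$. By Lemma \ref{den} they are not parallel, so they span a parallelogram of area at least $1$. Hence there is a unit vector $v_j$ with $v_j\cdot l_j=0$ and $v_j\cdot k_j\ge1/K_j$.

The interval $|\tau-s_j|<K_j^{-\sigma-2}$ lies inside $T$, and on it $\omega_{k_j}',\omega_{l_j}'\ge\frac12\gamma K_j^{-\sigma}$. Let $a_j(\tau)$ be a fixed bump function rescaled to this interval, equal to $1$ on its middle half. Let $\zeta(I)$ be smooth, compactly supported and equal to $1$ near $0$. Put $w_j=d_j^{1/\sqrt j}\le K_j^{-\sqrt j}$, so that $\sum w_jK_j^m<\infty$ for all $m$. For $\beta=(\beta_j,\tilde\beta_j)$ in the Banach space of bounded sequences in $\mathbb{C}^2$, the function
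$$H_1=\zeta(I)\sum_jw_j\,a_j(\tau)\,{\rm Re}\Big(\beta_j\me^{ik_j\cdot\ph}+\tilde\beta_j\,(v_j\cdot I)\,\me^{il_j\cdot\ph}\Big)$$
is a perturbation. It vanishes at $\tau_\pm$, so $J_\pm=I_\pm$. Take $x_-=0$, and let $E_\eps(\beta)$ be the remainder in (\ref{action1}). By (\ref{Wsum}) it is continuous in $\beta$.

\smallskip
$2^\circ$. \emph{The remainder is close to a polynomial.} The function $z=x-\eps^{-1}(0,\Phi)$ satisfies $\dif z=\sum_\iota X_\iota(z)\,\dif\xi_\iota$. Here $\iota=(j,k)$ with $k\in\{\pm k_j,\pm l_j\}$, and $\xi_\iota(\tau)=\int_{\tau_-}^\tau a_je_k\,\dif\tau_1$. The fields $X_\iota$ are real-linear in $\beta$, and $\|X_\iota\|_{C^r}\le C\|\beta\|w_jK_j^{r+1}$.

By (\ref{osc}), the increment of $\xi_\iota$ over an interval of length $t$ is at most $C\min\{t,K_j^p\mu\}$. So its H\"older norm satisfies $\|\xi_\iota\|_{C^{2/3}}\le CK_j^p\mu^{1/3}$. Young's inequality \cite{Yo} gives
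$$\Big\|\int_{\tau_-}^{\,\cdot}g\,\dif\xi\Big\|_{C^{2/3}}\le C\,\|g\|_{C^{2/3}}\|\xi\|_{C^{2/3}},$$
with $C$ depending only on $T$. Iterate nine times the identity
$$f(z(\tau))=f(0)+\sum_\iota\int_{\tau_-}^\tau(X_\iota f)(z)\,\dif\xi_\iota .$$
For bounded $\beta$ the function $z$ is Lipschitz uniformly in $\eps$. So $f(z(\tau))$ is a real polynomial in $\beta$ of degree at most $8$, plus $O(\mu^3\|\beta\|^9\|\pa_xf\|_{C^9})$. Apply this to $f=I$ at $\tau_+$, and to $f=\pa_\ph W_s(\cdot+\eps^{-1}(0,\Phi(s)))$ at each $s$. Using (\ref{Wsum}), we find that on bounded sets
$$E_\eps(\beta)=\Pi_\eps(\beta)+O(\mu^3\|\beta\|^9),$$
where $\Pi_\eps$ is a real polynomial of degree at most $9$.

\smallskip
$3^\circ$. \emph{The category argument.} Suppose that for each $\beta$ we have $E_\eps(\beta)=O(\eps^{1+\kappa})$ with some $\kappa>0$. Then the closed sets
$$\{\beta:\ |E_\eps(\beta)|\le\eps^{1+1/m}\ \text{ for all }\eps\le1/m\},\qquad m\ge2,$$
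cover the space. By Baire's theorem one of them contains a ball. On this ball $\Pi_\eps=O(\eps^{1+\kappa})$, with $\kappa=1/m\le1/2$. Interpolation on lines through its centre gives the same bound on the unit ball.

Restrict $v_j\cdot\Pi_\eps$ to sequences whose only non-zero entry is the $j$th, and write it as a polynomial in $\beta_j,\tilde\beta_j$ and their conjugates. Let $\pi_j(\eps)$ be the coefficient of $\beta_j\tilde\beta_j$. Then
\begin{equation}\label{upper}
|\pi_j(\eps)|\le C\eps^{1+\kappa}\qquad\text{for all $j$ and all }\eps\le1/m .
\end{equation}

\smallskip
$4^\circ$. \emph{Interaction of two close resonances.} By $2^\circ$, $\pi_j$ is also the corresponding Taylor coefficient of $v_j\cdot E_\eps$ at $\beta=0$. We compute it, omitting the index $j$. For small $\beta,\tilde\beta$ we have $\zeta=1$ along the solution. Since $v\cdot l=0$, the angles are given exactly by
$$\ph=\Phi/\eps+w\,v\,{\rm Re}(\tilde\beta\eta),\qquad\eta(\tau)=\int_{\tau_-}^\tau a\,e_l\,\dif\tau_1,$$
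and
$$v\cdot E_\eps=-w\,(v\cdot k)\,{\rm Re}\Big\{i\beta\Big(\int a\,\me^{ik\cdot\ph}\,\dif\tau-\sqrt{2\pi i\eps/\omega_k'(s)}\;\me^{ik\cdot\ph(s)}\Big)\Big\}.$$
Expanding in $\tilde\beta$ and applying (\ref{stat}) to $\int a\,e_k\,\dif\tau$, we obtain
$$\pi_j=\tfrac14w^2(v\cdot k)^2\big(\Delta+O(K^p\mu^3)\big),$$
where
$$\Delta=\int a\,e_k\,(\eta-\eta(s))\,\dif\tau=\int_0^1\!\!\int t\,a(s+t)\,a(s+ut)\,\me^{if_u(t)/\eps}\,\dif t\,\dif u$$
and $f_u(t)=k\cdot\Phi(s+t)+l\cdot\Phi(s+ut)$.

For $|t|<K^{-\sigma-2}$ we have $K^{-p}\le f_u''\le K^p$. Also $f_u'(0)=u\,\omega_l(s)$, and $K^{-p}d\le|\omega_l(s)|\le K^pd$. So for large $j$ the function $f_u$ has one critical point $t_u$. Its sign is the same for all $u>0$, and
$$uK^{-p}d\le|t_u|\le K^pd,\qquad|f_u(t_u)-f_u(0)|\le K^{p_0}d^2,$$
with $p_0$ independent of $j$. Both cut-offs equal $1$ at $t_u$. By (\ref{stat}),
$$\Delta=\sqrt{2\pi i\eps}\int_0^1\frac{t_u}{\sqrt{f_u''(t_u)}}\;\me^{if_u(t_u)/\eps}\,\dif u+O(K^p\mu^3).$$

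Choose $\eps=K^{p_0}d^2$. The value $f_u(0)$ does not depend on $u$, so the argument of the integrand stays within one radian of a constant. The main term is therefore at least $K^{-p}\mu d$ in modulus. Since $d=K^{-p_0/2}\mu$ and $\mu\le K^{p_0/2-j}$, it dominates the terms $O(K^p\mu^3)$ for large $j$. Thus $|\pi_j(\eps)|\ge w^2K^{-p}\eps$. By (\ref{upper}) and $K\le d^{-1/j}$,
$$d_j^{\,2/\sqrt j}\le C\,d_j^{\,2\kappa-p/j}.$$
As $d_j\to0$, this is false for large $j$. The contradiction proves (c). \qed

\section{Examples}

\subsection{One and two frequencies}

Let $n=1$, and let $\omega$ have one simple zero $s$ inside $T$. Then
$$\rho_s=-\frac{\pa_I\big\langle(H_1-\bar H_1)^2\big\rangle}{2\omega'(s)},$$
and (\ref{action1}), (\ref{angle1}) are the formulas of \cite[Theorem 2.1]{NS}. Formulas (\ref{action2}), (\ref{angle2}) correspond to \cite[Theorem 2.2]{NS}. In the arXiv version of that theorem the term with $\eps\ln\eps$ has the opposite sign. The sign in (\ref{angle2}) agrees with
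$$\eps\int_{\tau_-}^{s-\sqrt\eps}\pa_I\RR_2\,\dif\tau=\tfrac12\eps\ln\eps\;\pa_I\rho_s+O(\eps).$$

Let $n=2$, and assume Arnold's condition $\det(\omega,\omega')\ne0$ on $T$. The resonances are dense, and (D1) is immediate. If $k\in\Lambda_s\setminus0$ and an integer vector $l$ is not parallel to $k$, then
$$|\omega_l(s)|=|\det(k,l)|\,|\omega(s)|/|k|\ge c/|k|.$$
Together with Lemma \ref{den} this gives (D3).

For any $n$, under (D1) the set $\{\tau:|\omega_k(\tau)|\le\eta\}$ has measure $O(|k|^p\eta)$. So (D2) holds for almost every choice of the end points, by the Borel--Cantelli lemma. Under Arnold's condition, Theorems \ref{thm1} and \ref{thm2} thus apply for almost all $\tau_\pm$.

\subsection{Any number of frequencies}

\begin{prop}
For every smooth curve $\omega$ and almost every $a\in\R^n$, the curve $\omega+a$ is Diophantine.
\end{prop}

\begin{proof}
Let $a$ range over a ball, and let $0<\eta<1$. The set of $a$ with $|\omega_k(\tau_\pm)+k\cdot a|\le\eta$ has measure $O(\eta)$.

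Cover $T$ by $O(\eta^{-1/2})$ intervals of length $\sqrt\eta$. If one of them contains a point with $|\omega_k'|\le\eta$, then $\omega_k$ varies on it by $O(|k|\eta)$. Hence the set of $a$ for which $|\omega_k+k\cdot a|+|\omega_k'|\le\eta$ somewhere has measure $O(\sqrt\eta)$.

Let $k,l$ be linearly independent and $K=\max\{|k|,|l|\}$. If $|\omega_k+k\cdot a|+|\omega_l+l\cdot a|\le\eta$ somewhere, then $(k\cdot a,l\cdot a)$ is within $\eta$ of a plane curve of length $O(K)$. Since $|k\wedge l|\ge1$, such $a$ form a set of measure $O(K\eta)$.

Take $\eta=\gamma|k|^{-2n-3}$ in the first two cases and $\eta=\gamma K^{-2n-3}$ in the third. The union of all these sets has measure $O(\sqrt\gamma)$. Outside it (D1) and (D2) hold. Condition (D3) follows from the mean value theorem for independent $k,l$, and from Lemma \ref{den} for parallel ones. It remains to let $\gamma\to0$.
\end{proof}

Case (c) of Theorem \ref{thm3} occurs already for three frequencies that are linear in time. Let $\omega(\tau)=(0,1,\alpha)+\tau b$, where $\alpha$ is a Liouville number and $|k\cdot b|\ge\gamma|k|^{-\sigma}$ for all $k\ne0$. Then (D1) holds, and (D2) holds for almost all $\tau_-<0<\tau_+$. The moment $0$ is a resonance of order $1$. The vectors $l=(0,-m_1,m_2)$ give resonances at $(m_1-m_2\alpha)/(l\cdot b)\ne0$, and these violate (D3).

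\subsection{Sharpness of the exponent}

The exponent $3/2$ in (\ref{action1}) is optimal for every Diophantine curve that has a resonance $s$. Take $k\in\Lambda_s\setminus0$ and $H_1=a(\tau)(\tau-s)^2\cos(k\cdot\ph)$, where $a$ is a bump function with small support, equal to $1$ near $s$. Then the sum in (\ref{action1}) vanishes and $J_\pm=I_\pm$. An integration by parts and (\ref{stat}) give
$$\max_{\ph_-}|J_+-J_-|=\sqrt{2\pi}\,|k|\,|\omega_k'(s)|^{-3/2}\,\eps^{3/2}\,(1+o(1)).$$

\end{document}
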